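\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of nonexistence]{A short proof of nonexistence for
elliptic differential inequalities with a potential on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B09; 35B53; 35J62; 58J05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mastrolia, Monticelli and Punzo on
nonexistence of nonnegative solutions to quasilinear elliptic inequalities
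with a potential on complete Riemannian manifolds. A single estimate, used
twice, covers all three of their weighted volume growth conditions. It also
shows that two of their assumptions can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A classical question in Global Analysis asks how large a Riemannian manifold
must be at infinity in order to carry a positive solution of
\begin{equation}\label{model}
 \Delta u+V(x)u^\sigma\le0,\qquad \sigma>1.
\end{equation}
The purpose of this paper is to give a short proof of the answer obtained by
Mastrolia, Monticelli and Punzo \cite{MMP} for the more general inequality
\begin{equation}\label{gen}
 \frac1{a(x)}\diver\big(a(x)|\nabla u|^{p-2}\nabla u\big)+V(x)u^\sigma\le0 .
\end{equation}
Throughout, $M$ is a connected, complete, noncompact Riemannian manifold with
Riemannian measure $\mu_0$, and
\[
 p>1,\qquad \sigma>p-1,\qquad 0<a\in\operatorname{Lip}_\loc(M),\qquad
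 V\in L^1_\loc(M),\qquad V>0\ \text{ a.e.}
\]
We write $d\mu=a\,d\mu_0$, $r$ for the distance from a fixed point of $M$,
and $B_R=\{r<R\}$. The relevant exponents are
\[
 \alpha=\frac{p\sigma}{\sigma-p+1},\qquad \beta=\frac{p-1}{\sigma-p+1}.
\]

In $\R^m$, $m\ge3$, with $V\equiv1$, inequality \eqref{model} has a positive
solution exactly when $\sigma>\frac m{m-2}$; see Gidas and Spruck \cite{GiSp}.
Mitidieri and Pohozaev \cite{MP} treated many related problems, including
quasilinear ones, by the method of test functions.

On manifolds, building on work of Kurta \cite{Ku}, Grigor'yan and Kondratiev
\cite{GK} proved nonexistence for $p=2$ when suitable weighted volumes of
$B_R$ grow at most like $R^\alpha(\log R)^k$ with $k<\beta$. For
$a\equiv V\equiv1$, the sharp value $k=\beta$ was reached by Grigor'yan and Sun
\cite{GS} when $p=2$, and by Sun \cite{Sun} for all $p>1$. Variable potentials
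were treated in \cite{MMP} under three alternative hypotheses, each with its
own argument. The recent extensions to $(p,q)$-Laplacians \cite{Zhao,WXZ} keep
this division into three cases. In another direction, Qin and Sun \cite{QS}
have proved for $a\equiv V\equiv1$ a finer integral criterion, conjectured for
$p=2$ in \cite{GSV}, by combining two test functions with a recursion over
annuli. Their criterion admits iterated logarithms, but it involves no
potential; it neither contains the theorem of \cite{MMP} nor is recovered here.

For the model inequality, the simplest form of our result is the following.

\begin{theorem}\label{thm:model}
Let $p=2$ and $a\equiv1$. Suppose that, for some $C,C_0>0$ and all large $R$,
\[
 V\le C(1+r)^{C_0}\ \text{ a.e. on }M,\qquad
 \int_{B_R\setminus B_{R/2}}V^{-\beta}\,d\mu\le CR^\alpha(\log R)^\beta .
\]
Then every nonnegative weak solution of \eqref{model} vanishes a.e.
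\end{theorem}

This is \cite[Theorem 1.1]{MMP} without the lower bound on $V$ required there.
To state the general result we recall the hypotheses of \cite{MMP}, and add a
fourth one.

\begin{defi}\label{def:HP}
Put $W(R,\eps)=\int_{B_R\setminus B_{R/2}}V^{-\beta+\eps}\,d\mu$. In
\emph{i)--iii)} the inequalities are required for all $R\ge R_0$ and
$0<\eps\le\eps_0$, with constants $R_0,\eps_0,C>0$ and $C_0\ge0$ independent of
$R$ and $\eps$.
\begin{itemize}
\item[i)] Condition \emph{(HP1)}: for some $k\in[0,\beta)$,
\[
 W(R,\eps)\le CR^{\alpha+C_0\eps}(\log R)^k.
\]
\item[ii)] Condition \emph{(HP2)}:
\[
 W(R,\eps)\le CR^{\alpha+C_0\eps}(\log R)^\beta\quad\text{and}\quad
 W(R,-\eps)\le CR^{\alpha+C_0\eps}(\log R)^\beta .
\]
\item[iii)] Condition \emph{(HP3)}: for some $k\ge0$, $\theta>0$ and
$\tau>\max\{\frac{\sigma-p+1}{\sigma}(k+1),1\}$,
\[
 W(R,\eps)\le CR^{\alpha+C_0\eps}(\log R)^k e^{-\eps\theta(\log R)^\tau}.
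\]
\item[iv)] Condition \emph{(H)}:
\[
 \liminf_{R\to\infty}\ \frac1{(\log R)^{1+\beta}}
 \int_{B_{R^2}\setminus B_R}V^{-\beta+\frac1{\log R}}\,r^{-\alpha}\,d\mu<\infty .
\]
\end{itemize}
\end{defi}

\begin{rem}\label{rem:weaker}
Each of (HP1), (HP2), (HP3) implies (H); see Lemma \ref{lem:vol}. This uses
only the first inequality in (HP2), and only the restriction $\tau>1$ in (HP3),
with $k$ arbitrary. The assumptions of Theorem \ref{thm:model} give the first
inequality in (HP2), because $V^\eps\le C^\eps(1+R)^{C_0\eps}$ on $B_R$.
\end{rem}

The main theorem, which contains \cite[Theorem 1.5]{MMP} and Theorem
\ref{thm:model}, reads as follows.

\begin{theorem}\label{thm:main}
Assume that one of \emph{(HP1)}, \emph{(HP2)}, \emph{(HP3)} holds or, more
generally, that \emph{(H)} holds. If
$u\in W^{1,p}_\loc(M)\cap L^\sigma_\loc(M,V\,d\mu_0)$ is a nonnegative weak
solution of \eqref{gen}, then $u=0$ a.e. on $M$.
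\end{theorem}

Several ingredients of the proof are known. The test function
$u^{-t}\varphi^s$ is standard \cite{MP}, and the choice of $t$ of order
$1/\log R$ is that of \cite{GK,GS,MMP}. The plan of showing first that
$\int_MVu^\sigma d\mu$ is finite, and then that it is controlled by its own
tail, comes from \cite{GS}. Our logarithmic cutoff is the classical one from
the theory of parabolicity; a dyadic version is used in \cite{SXX}. Condition
(H) is a localized version, with a potential, of a condition of Zhang
\cite{Zhang} for $p=2$ and $V\equiv1$.

The simplification lies in how the tail is reached. In \cite{GS,MMP} this is
done with a second test function, $\varphi^s$, which requires an estimate for
$\nabla u$ and, in \cite{MMP}, a bound on $V^{-\beta-\eps}$. We observe that
the first test function is enough. One application of H\"older's inequality
gives an estimate, \eqref{key} below, in which $t$ is still free. One value of
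$t$ makes the same integral appear on both sides, and gives finiteness. A second
value puts the tail of $\int_MVu^\sigma d\mu$ on the right, and gives
vanishing. (For $V\equiv1$, a H\"older step like the latter occurs in
\cite{QS}, as a preparation for the second test function.) Thus we need no
second test function, no gradient estimate, no approximation of the cutoff and
no separate arguments for the three hypotheses.

Section \ref{sec:prel} contains two elementary lemmas, and Section
\ref{sec:proof} the proof of Theorem \ref{thm:main}. These two sections are
self-contained. Section \ref{sec:ex}, which is not needed for the proof, shows
that (H) is sharp and strictly weaker than the hypotheses of \cite{MMP}.

\section{Preliminary results}\label{sec:prel}

\begin{defi}
A nonnegative function $u\in W^{1,p}_\loc(M)\cap L^\sigma_\loc(M,V\,d\mu_0)$ is
a \emph{weak solution} of \eqref{gen} if
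\begin{equation}\label{weak}
 \int_MVu^\sigma\psi\,d\mu\le
 \int_M|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle\,d\mu
\end{equation}
for all nonnegative $\psi\in W^{1,p}(M)\cap L^\infty(M)$ with compact support.
\end{defi}

This is the definition of \cite{MMP}, where the test function is written as
$a\psi$. The first lemma is the only place where \eqref{weak} is used. Note
that $\alpha>p$.

\begin{lemma}\label{lem:test}
Let $u\ge0$ be a weak solution of \eqref{gen}, let $0<t<p-1$, and let
$\varphi\ge0$ be Lipschitz with compact support. Then
\begin{equation}\label{test}
 \int_MVu^{\sigma-t}\varphi^\alpha\,d\mu\le
 \alpha^pt^{1-p}\int_Mu^{p-1-t}\varphi^{\alpha-p}|\nabla\varphi|^p\,d\mu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u+\delta$ with $0<\delta<1$. The function $\psi=v^{-t}\varphi^\alpha$
is admissible in \eqref{weak}, since $z\mapsto(z+\delta)^{-t}$ is bounded and
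Lipschitz on $[0,\infty)$. Put $\xi=\varphi|\nabla u|$ and
$\eta=\alpha v|\nabla\varphi|/t$. We have $\xi^{p-1}(\eta-\xi)\le\eta^p$, as
one sees by considering $\xi\ge\eta$ and $\xi<\eta$. Hence, a.e.,
\[
 |\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle
 \le t\,v^{-t-1}\varphi^{\alpha-p}\,\xi^{p-1}(\eta-\xi)
 \le\alpha^pt^{1-p}\,v^{p-1-t}\varphi^{\alpha-p}|\nabla\varphi|^p .
\]
Insert this in \eqref{weak} and let $\delta\downarrow0$. The left-hand side
converges by monotone convergence. The right-hand side converges to a finite
limit by dominated convergence, because $u\in L^p_\loc(M)$.
\end{proof}

\begin{lemma}\label{lem:vol}
Condition \emph{(H)} follows from \emph{(HP1)}, from the first inequality in
\emph{(HP2)}, and from the inequality in \emph{(HP3)} with any $k\ge0$,
$\theta>0$, $\tau>1$.
\end{lemma}

\begin{proof}
Let $R$ be large, $\eps=1/\log R$ and $R\le\rho\le R^3$. Then
$\rho^\eps\le e^3$, $\log\rho\le3\log R$ and
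$\eps(\log\rho)^\tau\ge(\log R)^{\tau-1}$. Moreover
$(\log R)^ke^{-\theta(\log R)^{\tau-1}}$ is bounded if $\tau>1$. So each of
the assumptions gives $W(\rho,\eps)\le C\rho^\alpha(\log R)^\beta$, and
therefore
\[
 \int_{B_\rho\setminus B_{\rho/2}}V^{-\beta+\eps}r^{-\alpha}\,d\mu
 \le C(\log R)^\beta ,
\]
with $C$ independent of $\rho$ and $R$. Sum over $\rho=2^jR$,
$1\le j\le\lceil\log_2R\rceil$; these annuli cover $B_{R^2}\setminus B_R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:vol} we may assume (H). Put $q=\sigma-p+1$, so that
$p-1=q\beta$, $\sigma=q(1+\beta)$ and $\alpha=p(1+\beta)$. Given $R$, write
\[
 \eps=\frac1{\log R},\qquad A=B_{R^2}\setminus B_R,\qquad
 \lambda=\frac{\beta-\eps}{1+\beta-\eps}.
\]
From now on $R\to\infty$ along a sequence for which $0<\eps<\min\{1,\beta\}$
and $\int_AV^{-\beta+\eps}r^{-\alpha}\,d\mu\le C\eps^{-1-\beta}$. Here and
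below, $C\ge1$ denotes constants independent of $R$ and $t$. We have
$0<\lambda<\frac\beta{1+\beta}$ and $\frac1{1-\lambda}=1+\beta-\eps$. Also
\begin{equation}\label{id}
 p-1=\lambda\sigma+(1-\lambda)q\eps ,
\end{equation}
since after multiplication by $1+\beta-\eps$ both sides equal
$q\beta(1+\beta-\eps)$.

Let $\varphi=1$ on $B_R$, $\varphi=2-\eps\log r$ on $A$, and $\varphi=0$
outside $B_{R^2}$. This function is Lipschitz, takes values in $[0,1]$, and has
compact support because $M$ is complete. Almost everywhere,
$|\nabla\varphi|\le\eps/r$ on $A$ and $\nabla\varphi=0$ outside $A$.

Let $(1-\lambda)q\eps\le t\le q\eps$, so that $0<t<p-1$. Since
$\alpha\lambda<p\beta=\alpha-p$, we have
$\varphi^{\alpha-p}\le\varphi^{\alpha\lambda}$. Lemma \ref{lem:test} and
H\"older's inequality, with exponents $\frac1\lambda$ and $\frac1{1-\lambda}$,
give
\begin{align*}
 \int_MVu^{\sigma-t}\varphi^\alpha\,d\mu
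 &\le\alpha^pt^{1-p}\eps^p\int_A
   \Big(Vu^{\frac{p-1-t}\lambda}\varphi^\alpha\Big)^\lambda\,
   V^{-\lambda}r^{-p}\,d\mu\\
 &\le\alpha^pt^{1-p}\eps^p
   \left(\int_AVu^{\frac{p-1-t}\lambda}\varphi^\alpha\,d\mu\right)^{\lambda}
   \left(\int_AV^{-\beta+\eps}r^{-\alpha+p\eps}\,d\mu\right)^{1-\lambda}.
\end{align*}
On $A$ we have $r^\eps\le e^2$, so the last factor is at most
\[
 C\eps^{-(1+\beta)(1-\lambda)}=C\eps^{-1}\eps^{-\eps(1-\lambda)}
 \le Ce\,\eps^{-1}.
\]
Moreover $t\ge q\eps/(1+\beta)$, so $t^{1-p}\le C\eps^{1-p}$. The powers of
$\eps$ cancel, and we obtain
\begin{equation}\label{key}
 \int_MVu^{\sigma-t}\varphi^\alpha\,d\mu\le
 C\left(\int_AVu^{\frac{p-1-t}\lambda}\varphi^\alpha\,d\mu\right)^{\lambda}.
\end{equation}
We use \eqref{key} at the two endpoints of the range of $t$. In both cases
$u^{\sigma-t}\varphi^\alpha\to u^\sigma$ a.e. as $R\to\infty$.

\medskip\noindent
$(a)$ Take $t=q\eps$. By \eqref{id}, $\frac{p-1-t}\lambda=\sigma-t$. Hence the
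left-hand side $X$ of \eqref{key}, which is finite by \eqref{test}, satisfies
$X\le CX^\lambda$. Thus $X\le C^{1/(1-\lambda)}\le C^{1+\beta}$, and Fatou's
lemma gives
\[
 \int_MVu^\sigma\,d\mu<\infty .
\]

\medskip\noindent
$(b)$ Take $t=(1-\lambda)q\eps$. By \eqref{id}, $\frac{p-1-t}\lambda=\sigma$.
Hence, by Fatou's lemma and \eqref{key},
\[
 \int_MVu^\sigma\,d\mu\le C\liminf_{R\to\infty}
 \left(\int_{M\setminus B_R}Vu^\sigma\,d\mu\right)^{\lambda}=0,
\]
because the tail tends to $0$ by $(a)$, while
$\lambda\to\frac\beta{1+\beta}>0$. Since $V>0$ a.e., we conclude that $u=0$
a.e. on $M$.\qed

\section{Counterexamples}\label{sec:ex}

In both examples $M=\R^m$ with $m>p$, $a\equiv1$ and
$\sigma=\frac{m(p-1)}{m-p}$, so that $\alpha=m$. The first is a standard radial
construction; examples on model manifolds can be found in \cite{GS,MMP}.

\begin{exe}
The exponent $1+\beta$ in (H) cannot be increased. Let $\gamma>1$ and
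$V(r)=(\log(2+r))^{-\gamma}$. The integral in (H) is
$O((\log R)^{1+\gamma\beta})$. Define
\[
 F(\rho)=\int_0^\rho\frac{V(s)s^{m-1}}{(1+s)^m}\,ds,\qquad
 w(x)=\int_{|x|}^\infty\big(s^{1-m}F(s)\big)^{\frac1{p-1}}\,ds .
\]
Since $F(\rho)\le C\min\{\rho^m,1\}$, the function $w$ is of class $C^1$ and
$0<w\le C(1+r)^{-\frac{m-p}{p-1}}$. Therefore, in the weak sense,
\[
 -\diver\big(|\nabla w|^{p-2}\nabla w\big)=V(1+r)^{-m}\ge cVw^\sigma
\]
for some $c>0$, and $u=c^{1/(\sigma-p+1)}w$ is a positive solution of
\eqref{gen}.
\end{exe}

\begin{exe}
Condition (H) does not imply any of (HP1), (HP2), (HP3). Let
$V(x)=\min\{1,|x_1|^{1/\beta}\}$ and $\eps=1/\log R$. The region $|x_1|\ge1$
contributes $O(\log R)$ to the integral in (H). For $R\ge2$, the slab $|x_1|<1$
contributes at most
\[
 \int_{-1}^1|x_1|^{-1+\eps/\beta}\,dx_1
 \int_{\{x'\in\R^{m-1}:\,|x'|\ge R/2\}}|x'|^{-m}\,dx'\le\frac{C\log R}R .
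\]
So (H) holds. On the other hand, letting $\eps\to0$ and using Fatou's lemma,
each of (HP1), (HP2), (HP3) would give $W(R,0)<\infty$ for large $R$. This is
false, since $|x_1|^{-1}$ is not integrable on $B_R\setminus B_{R/2}$.
\end{exe}

Finally, the term $\frac1{\log R}$ in the exponent of $V$ cannot be deleted
from (H). In the last example of \cite[Section 5]{MMP}, inequality
\eqref{model} has a positive solution although
$\int_{B_R}V^{-\beta}\,d\mu\le CR^\alpha$ for large $R$.

\end{document}
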